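\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{\bf Almost sure asymptotics at all speeds for super-Brownian motions with spatially dependent branching mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the mass that a super-Brownian motion in $\R^d$ places outside the ball of radius $\delta t$ at time $t$. For $d=1$ and a compactly supported branching mechanism with finite variance, Ren and Yang found its almost sure exponential rate when $\delta<\sqrt{\lambda_1/2}$, where $\lambda_1$ is the principal eigenvalue. We find the rate for every $\delta$, in every dimension, assuming only first moments. We also obtain almost sure asymptotic equivalents for this mass and for the density of the process. Their form changes at $\delta=\sqrt{2\lambda_1}$. The exponential rate does not require compact support: for quadratic or stable branching with an exponentially decaying coefficient, it persists up to an explicit speed, which is the speed of the support.
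\end{abstract}

\section{Introduction and main results}

\subsection{Super-Brownian motions}

Fix $d\ge1$. Let $\cM$ be the space of finite Borel measures on $\R^d$ with the weak topology, and let $\cM_c$ consist of those with compact support. We write $\la f,\mu\ra=\int f\,d\mu$. Let $(B_t,\Pi_x)$ be standard Brownian motion in $\R^d$, with semigroup $P_t$ and kernel $p_t(x)=(2\pi t)^{-d/2}\e^{-|x|^2/2t}$. We also write $p_t(R)$ for the value at $|x|=R$. Consider a branching mechanism
\[
\psi(x,z)=-\beta(x)z+\alpha(x)z^2+\int_{(0,\infty)}(\e^{-zu}-1+zu)\,\pi(x,du),\qquad x\in\R^d,\ z\ge0 .
\]
Our standing assumptions are that $\beta$, $\alpha\ge0$ and $\int(u\wedge u^2)\pi(\cdot,du)$ are bounded Borel functions, and that $\beta(x)\to0$ as $|x|\to\infty$. The $(B_t,\psi)$-superprocess is an $\cM$-valued Hunt process $(X_t,\mathcal F_t,\pp_\mu)$ such that $\pp_\mu[\e^{-\la f,X_t\ra}]=\e^{-\la V_tf,\mu\ra}$ for bounded Borel $f\ge0$. Here $V_tf$ is the unique nonnegative solution, bounded on bounded time intervals, of
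\begin{equation}\label{eq:V}
V_tf=P_tf-\int_0^tP_s\big[\psi(\cdot,V_{t-s}f)\big]ds .
\end{equation}
See \cite[Chapters 2 and 5]{Li}.

\subsection{Notation and some facts}

We write $(f,g)=\int fg\,dx$, $\|f\|=\sup|f|$, $b=\|\beta\|$, $D_r=\{|x|<r\}$ and $E_v(x)=\e^{v\cdot x}$. The surface measure on $S^{d-1}$ (counting measure if $d=1$) is $d\theta$, and $\Phi$ is the standard normal distribution function. Constants $C$ may change from line to line. Put
\[
q(x,z)=\psi(x,z)/z+\beta(x),\qquad q(x,0)=0 .
\]
This function is continuous and nondecreasing in $z$, and bounded when $z$ is bounded. Let $e_\beta(t)=\exp\int_0^t\beta(B_s)ds$ and $P^\beta_tf(x)=\Pi_x[e_\beta(t)f(B_t)]$. Then $\pp_\mu[\la f,X_t\ra]=\la P_t^\beta f,\mu\ra$. By \cite[Proposition 2.9]{Li}, \eqref{eq:V} can be rewritten as
\begin{align}
V_tf&=P^\beta_tf-\int_0^tP^\beta_s\big[q(\cdot,V_{t-s}f)V_{t-s}f\big]ds,\label{eq:mild}\\
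V_tf(x)&=\Pi_x\Big[e_\beta(t)\exp\Big\{-\int_0^tq\big(B_s,V_{t-s}f(B_s)\big)ds\Big\}f(B_t)\Big].\label{eq:FK}
\end{align}
In particular $V_tf\le P_t^\beta f\le\e^{bt}\|f\|$. The operators $V_t$ form an increasing semigroup and are continuous under bounded pointwise convergence. By \eqref{eq:V}, $V_tf(x)$ is jointly continuous when $f$ is continuous, and for $t>0$ the map $V_t$ sends bounded families to equicontinuous families.

We call a bounded continuous function $U(t,x)\ge0$, defined for $t$ in an interval, a \emph{subsolution} if $V_{t-s}U(t)\ge U(s)$ for $s\le t$. In that case $\e^{-\la U(t),X_t\ra}$ is a right-continuous supermartingale, so Doob's inequality gives
\begin{equation}\label{eq:doob}
\pp_\mu\Big(\inf_{t_0\le t\le t_1}\la U(t),X_t\ra\le\la U(t_0),X_{t_0}\ra-n\Big)\le\e^{-n}.
\end{equation}

Let $\lambda_1\ge0$ be the top of the spectrum of $\frac12\Delta+\beta$ in $L^2(\R^d)$, and put $\kappa=\sqrt{2\lambda_1}$. The following conditions are assumed only where stated.
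\begin{description}
\item[(A1)] $\lambda_1>0$.
\item[(A2)] There is a compact set $K$ such that $\psi(x,\cdot)\equiv0$ for $x\notin K$.
\item[(A3)] $\int_{\R^d}\int_{(1,\infty)}u\log u\,\pi(x,du)\,dx<\infty$.
\end{description}
Under (A1), $\lambda_1$ is a simple isolated eigenvalue with a positive, bounded, continuous eigenfunction $h$. We normalize it by $(h,h)=1$. Let $W^h_\infty$ be the limit of the martingale $\e^{-\lambda_1t}\la h,X_t\ra$.

Suppose (A1) and (A2) hold, and let $G=\int_0^\infty\e^{-\lambda_1s}p_s\,ds$. Then $h=G*(\beta h)$. As $|x|\to\infty$ we have $G(x)\sim\Gamma(|x|)$, where $\Gamma(R)=\kappa^{-1}(\kappa/2\pi R)^{(d-1)/2}\e^{-\kappa R}$. Hence, uniformly in $\theta\in S^{d-1}$, as $R\to\infty$,
\begin{equation}\label{eq:h}
h(R\theta)\sim A(\theta)\Gamma(R),\qquad H(R):=\int_{|x|\ge R}h\,dx\sim\frac{R^{d-1}\Gamma(R)}{\kappa}\int A(\theta)d\theta,
\end{equation}
where $A(\theta)=(E_{\kappa\theta},\beta h)$. Here $A>0$, because the maximum principle shows that $h$ dominates a positive multiple of $G$ outside a large ball.

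\subsection{Main results}

For $R\ge0$ and $\delta\ge0$ put
\[
\cX^R_t=X_t(\{|x|\ge R\}),\qquad
\Lambda_\delta=\begin{cases}\kappa\delta-\lambda_1,&\delta\le\kappa,\\ \delta^2/2,&\delta>\kappa.\end{cases}
\]
The event of local survival is $\cS=\{\limsup_{t\to\infty}X_t(D_r)>0\text{ for some }r\}$.

Ren and Yang \cite{RY} take $d=1$, (A1), (A2), continuous coefficients and finite second moments. Their Theorem 1.1 states that $t^{-1}\log\cX^{\delta t}_t\to-\Lambda_\delta$ almost surely on $\{W^h_\infty>0\}$ when $\delta<\kappa/2$, and that $\cX^{\delta t}_t\to0$ when $\delta>\kappa/2$. In the second range their proof bounds the rate from above by $-\Lambda_\delta/2$. In their setting $\{W_\infty^h>0\}=\cS$ almost surely (Proposition \ref{prop:SH} below). Our first result covers all speeds.

\begin{theorem}\label{thm1}
Let $\mu\in\cM_c$ and $\delta\ge0$.
\begin{description}
\item[(i)] $\limsup_{t\to\infty}t^{-1}\log\cX^{\delta t}_t\le-\Lambda_\delta$, $\pp_\mu$-a.s.
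\item[(ii)] Assume {\rm(A1)}. Then $\pp_\mu(\cS)>0$ if $\mu\ne0$. Suppose that $\delta=0$, or that $\lim_{|x|\to\infty}q(x,\e^{c|x|})=0$ for some $c\in\R$ with $c\delta>\Lambda_\delta$. Then
\begin{equation}\label{eq:rate}
\lim_{t\to\infty}\frac{\log\cX^{\delta t}_t}{t}=-\Lambda_\delta\qquad\pp_\mu\text{-a.s. on }\cS.
\end{equation}
In particular, under {\rm(A1)} and {\rm(A2)}, \eqref{eq:rate} holds for every $\delta\ge0$.
\item[(iii)] Suppose that, for some $\varrho>0$ and some $c\ge0$ with $c\delta<\Lambda_\delta$, we have $q(x,z)\ge(z\e^{-c|x|})^\varrho$ for all $z\ge0$ and all large $|x|$. Then $\pp_\mu$-a.s., $\cX^{\delta t}_t=0$ for all large $t$.
\end{description}
\end{theorem}

Parts (ii) and (iii) match. Suppose that (A1) holds and $\psi(x,z)=-\beta(x)z+a(x)z^{1+\varrho}$, where $0<\varrho\le1$ and $a(x)=\e^{-\varrho c|x|+o(|x|)}$. Then \eqref{eq:rate} holds for $\delta<\delta_c$, and $\cX^{\delta t}_t$ eventually vanishes for $\delta>\delta_c$, where
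\[
\delta_c=\frac{\lambda_1}{\kappa-c}\quad\text{if }0\le c\le\frac\kappa2,\qquad\qquad\delta_c=2c\quad\text{if }c\ge\frac\kappa2 .
\]
So the support spreads at speed $\delta_c$ on $\cS$. For $c=0$ this is the speed $\kappa/2$ of branching Brownian motion with compactly supported branching \cite{BH,Sh}. For that particle system no rate exists beyond $\kappa/2$, because no particles are there. The influence of a decaying branching coefficient on the compactness of the support at finite times was studied in \cite{EP}.

Under (A2) we replace \eqref{eq:rate} by asymptotic equivalents. Without (A3) this requires a Seneta--Heyde norming.

\begin{proposition}\label{prop:SH}
Assume {\rm(A1)} and {\rm(A2)}. There is a deterministic, positive, nonincreasing function $L$ on $[0,\infty)$, with $L(t+1)/L(t)\to1$, such that for every $\mu\in\cM$, $\pp_\mu$-a.s.,
\[
\frac{X_t(dx)}{\e^{\lambda_1t}L(t)}\longrightarrow Wh(x)dx\quad\text{weakly},\qquad W<\infty,\qquad\{W>0\}=\cS .
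\]
If {\rm(A3)} holds, one can take $L\equiv1$ and $W=W^h_\infty$. Otherwise $L(t)\to0$.
\end{proposition}

This proposition is a tool, and it is proved by the backward iterates of Heyde \cite{Heyde}, Hering \cite{Hering} and Ren, Song and Zhang \cite{RSZ}. We give the proof because the intrinsic ultracontractivity assumed in \cite{RSZ} fails here. For strong laws of this kind under moment conditions, see \cite{CRY,EKW}.

Under (A2), $X_t$ has a continuous density $X_t(x)$ outside a fixed ball (Section \ref{sec:heat}). Define
\[
\bar L(t,R)=\int_0^tL(t-r)\frac{R}{\sqrt{2\pi r^3}}\,\e^{-(R-\kappa r)^2/2r}dr .
\]
In each of the next two theorems a single null set is removed. Outside it, the limits hold in \emph{every} way in which
\begin{equation}\label{eq:regime}
t\to\infty,\qquad R\to\infty,\qquad R/t\to\delta,\qquad|x|=R,\qquad x/R\to\theta .
\end{equation}

\begin{theorem}\label{thm2}
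Assume {\rm(A1)} and {\rm(A2)}, and let $\mu\in\cM_c$. If $0\le\delta<\kappa$, or if $\delta=\kappa$ and $\int_0^\infty L=\infty$, then $\pp_\mu$-a.s.
\[
\frac{\cX^R_t}{\e^{\lambda_1t}H(R)\bar L(t,R)}\to W,\qquad\qquad\frac{X_t(x)}{\e^{\lambda_1t}h(x)\bar L(t,R)}\to W .
\]
\end{theorem}

\begin{theorem}\label{thm3}
Assume {\rm(A2)}, and let $\mu\in\cM_c$. Suppose that one of the following holds:
{\rm(a)} $\kappa<\delta<\infty$;
{\rm(b)} $0<\delta<\infty$ and $\cS$ does not occur;
{\rm(c)} $\delta=\kappa>0$, $\int_0^\infty L<\infty$ and $R\ge\kappa t$.
Then $\pp_\mu$-a.s. the limit $Y(v)=\lim_{t\to\infty}\e^{-|v|^2t/2}\la E_v,X_t\ra$ exists and is finite for all $|v|=\delta$, and
\[
\frac{\cX^R_t}{R^{d-1}p_t(R)}\to\frac1\delta\int_{S^{d-1}}Y(\delta\theta')d\theta',\qquad\qquad\frac{X_t(x)}{p_t(x)}\to Y(\delta\theta).
\]
The first limit is positive if and only if $\bigcup_t\operatorname{supp}X_t$ is unbounded. Under {\rm(A1)}, on $\cS$, we have $Y(v)>0$ for all $|v|=\delta$.
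\end{theorem}

Thus, under (A1) and (A2), for every $\delta>0$ there is a deterministic norming under which $\cX^{\delta t}_t$ converges almost surely on $\cS$ to a finite positive limit. Off $\cS$, either the process stays in a bounded set forever or the exponential rate is $-\delta^2/2$. Under (A3) the norming is explicit.

\begin{corollary}\label{cor}
Assume {\rm(A1)--(A3)}. The following hold $\pp_\mu$-a.s., with $\mu\in\cM_c$ in {\rm(i)} and {\rm(ii)}.
\begin{description}
\item[(i)] Theorem \ref{thm2} holds for all $\delta\le\kappa$, with $W=W^h_\infty$ and with $\bar L(t,R)$ replaced by $\Phi\big((\kappa t-R)/\sqrt t\big)$.
\item[(ii)] If $d=1$ and $H_0=(A(1)+A(-1))/\kappa^2$, then
\[
\e^{\Lambda_\delta t}\cX^{\delta t}_t\to\begin{cases}H_0W^h_\infty,&0<\delta<\kappa,\\ \frac12H_0W^h_\infty,&\delta=\kappa,\end{cases}
\qquad
\sqrt t\,\e^{\Lambda_\delta t}\cX^{\delta t}_t\to\frac{Y(\delta)+Y(-\delta)}{\delta\sqrt{2\pi}},\quad\delta>\kappa .
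\]
\item[(iii)] If $d=1$ and $\mu\in\cM$, then $X_t(\pm(y+\kappa t/2))\to\kappa^{-1}A(\pm1)W^h_\infty\e^{-\kappa y}$, locally uniformly in $y\in\R$.
\end{description}
\end{corollary}

The hypotheses of \cite{RY} imply (A1)--(A3). Part (iii), and part (ii) at $\delta=\kappa/2$, therefore turn the convergence in distribution in \cite[Theorems 1.2 and 1.3]{RY} into almost sure convergence.

For the \emph{mean} density, the two regimes and the Gaussian crossover between them are due to Koralov and Vainberg \cite{KV}. For branching Brownian motion, almost sure limits inside the front were obtained in \cite{KM}, and limit laws at the front in \cite{NS,HK}. Those results rely on moments of order two or higher. Our proofs rest instead on the fact that $X$ solves the heat equation pathwise where there is no branching, which is known from catalytic superprocesses \cite{Delmas,FK}. It expresses the distant mass as a deterministic transform of the history of the mass near $K$.

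We do not treat the borderline speed $\delta=\delta_c$ in Theorem \ref{thm1}, and we prove the asymptotic equivalents only under (A2).

Section \ref{sec2} contains the deterministic estimates. Theorem \ref{thm1} is proved in Section \ref{sec3}, and the remaining results in Section \ref{sec4}. Two auxiliary lemmas are proved in the Appendix.

\section{Estimates on the Feynman--Kac functionals}\label{sec2}

We use Duhamel's formula
\begin{equation}\label{eq:duhamel}
P^\beta_tf=P_tf+\int_0^tP^\beta_{t-s}(\beta P_sf)\,ds .
\end{equation}
Since $P_1^\beta$ maps $L^2$ boundedly into $L^\infty$, the spectral theorem gives
\begin{equation}\label{eq:L2}
\|P^\beta_tg\|\le C\e^{\lambda_1t}(\|g\|_2+\|g\|),\qquad t\ge0.
\end{equation}

\begin{lemma}\label{lem:lyap}
For $a\ge\kappa$ and $\gamma>a^2/2$, there is a continuous function $\Psi(x)\ge\e^{a|x|}$ such that $P^\beta_t\Psi\le\e^{\gamma t}\Psi$ for all $t\ge0$.
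\end{lemma}

\begin{proof}
Choose $a'>a$ and $\epsilon>0$ with $a'^2/2+3\epsilon<\gamma$. Choose a compactly supported $\beta'$ with $\|\beta-\beta'\|\le\epsilon$. The top of the spectrum for $\beta'$ is at most $\lambda_1+\epsilon$. For $|v|=a'$ we have $P_sE_v=\e^{a'^2s/2}E_v$, so \eqref{eq:duhamel} and \eqref{eq:L2} for $\beta'$ give
\[
\e^{-bt}E_v\le P^\beta_tE_v\le\e^{\epsilon t}P^{\beta'}_tE_v\le C(1+E_v)\e^{(a'^2/2+3\epsilon)t}.
\]
Hence $\Psi_v=\int_0^\infty\e^{-\gamma t}P^\beta_tE_v\,dt$ is finite and continuous, $\Psi_v\ge E_v/(\gamma+b)$, and $P^\beta_t\Psi_v\le\e^{\gamma t}\Psi_v$. Pick finitely many $v_i$ of length $a'$ such that $\max_iv_i\cdot x\ge a|x|$ for all $x$, and put $\Psi=(\gamma+b)\sum_i\Psi_{v_i}$.
\end{proof}

\begin{lemma}\label{lem:lin}
Assume {\rm(A1)} and {\rm(A2)}. There are functions $\zeta$ and $\omega_T$, with $\zeta(T)\to0$ as $T\to\infty$ and $\omega_T(z)\to0$ as $z\to0$, such that for all $T>0$ and bounded $f\ge0$,
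\[
\|\e^{-\lambda_1T}P^\beta_Tf-(f,h)h\|\le\zeta(T)\|f\|,\qquad\quad\|P^\beta_Tf-V_Tf\|\le\omega_T(\|f\|)\|f\| .
\]
\end{lemma}

\begin{proof}
By the spectral gap there is $\gamma>0$ such that $\|\e^{-\lambda_1t}P^\beta_tg-(g,h)h\|\le C\e^{-\gamma t}(\|g\|_2+\|g\|)$. Apply this in \eqref{eq:duhamel} with $g=\beta P_sf$, for which $\|g\|_2+\|g\|\le C\|f\|$. The first bound follows, since
\[
\int_0^\infty\e^{-\lambda_1s}(\beta P_sf,h)\,ds=(f,G*(\beta h))=(f,h).
\]
By \eqref{eq:FK}, the second bound holds with $\omega_T(z)=\e^{bT}\int_0^T\|P_s[q(\cdot,z\e^{bT})]\|\,ds$. As $z\to0$, the function $q(\cdot,z)$ stays bounded and tends to $0$ in $L^1$. So $\omega_T(z)\to0$ by dominated convergence.
\end{proof}

Now let $\lambda_1>0$, and let $L$ be positive and nonincreasing with $L(t+1)/L(t)\to1$. For each $\epsilon>0$,
\begin{equation}\label{eq:slow}
L(t)\le C_\epsilon\e^{\epsilon|t-s|}L(s),\qquad s,t\ge0 .
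\end{equation}
Put $N(t)=\e^{\lambda_1t}L(t)$ and $m_t(R)=\int_0^tp_r(R)N(t-r)dr$. Let $\nu=\nu_{t,R}$ be the probability measure $p_r(R)N(t-r)dr/m_t(R)$ on $(0,t)$.

\begin{lemma}\label{lem:laplace}
Let $t,R\to\infty$ with $R/t\to\delta\le\kappa$.
\begin{description}
\item[(i)] For all $\eta,M>0$, $\int_{|R/r-\kappa|>\eta}\big(\e^{MR/r}+(r/R)^M\big)\nu(dr)\to0$. Hence $\int F(R/r)\nu(dr)\to F(\kappa)$ whenever $F$ is continuous on $(0,\infty)$ and $|F(w)|\le C(\e^{Mw}+w^{-M})$.
\item[(ii)] If $\delta<\kappa$ or $\int_0^\infty L=\infty$, then $\nu([t-S,t))\to0$ for every $S>0$.
\item[(iii)] $m_t(R)\sim\e^{\lambda_1t}\Gamma(R)\bar L(t,R)$.
\end{description}
\end{lemma}

\begin{proof}
We have $\e^{-\lambda_1r}p_r(R)=(2\pi)^{-d/2}\e^{-\kappa R}J(r)$, where $J(r)=r^{-d/2}\e^{-(R-\kappa r)^2/2r}$. So the density of $\nu$ is proportional to $J(r)L(t-r)$.

(i) Let $r_0=t\wedge(R/\kappa)$, so that $\kappa r_0/R\to1$. Integrating over $[r_0-1,r_0]$ alone gives
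\[
\int_0^tJ(r)L(t-r)dr\ge\e^{-o(R)}L(t-r_0).
\]
The function $(w-\kappa)^2/(1+w+w^2)$ is bounded away from $0$ for $w>0$ with $|w-\kappa|>\eta$. Hence there is $c>0$ such that $(R-\kappa r)^2/2r\ge c(r+R+R^2/r)$ whenever $|R/r-\kappa|>\eta$. By \eqref{eq:slow}, $L(t-r)\le C\e^{c(r+R)/2}L(t-r_0)$. For large $R$ we also have $r^{-d/2}(\e^{MR/r}+(r/R)^M)\le C\e^{cR^2/r+cr/4}$. So the integral in (i) is at most $C\e^{-cR/2+o(R)}\int_0^\infty\e^{-cr/4}dr$, which tends to $0$.

(ii) If $\delta<\kappa$, this follows from (i). If $\delta=\kappa$, then $(\log J)'(r)=-d/2r+(R^2/r^2-\kappa^2)/2$ tends to $0$ uniformly on $[t-S',t]$, for each $S'$. Therefore $\limsup\nu([t-S,t))\le\int_0^SL\big/\int_0^{S'}L$. Let $S'\to\infty$.

(iii) Direct substitution gives $\e^{\lambda_1t}\Gamma(R)\bar L(t,R)=m_t(R)\int(\kappa r/R)^{(d-3)/2}\nu(dr)$. Apply (i).
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

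Throughout this section $\mu\in\cM_c$.

\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{thm1}(i)]
With $a,\gamma,\Psi$ as in Lemma \ref{lem:lyap}, $\e^{-\gamma t}\la\Psi,X_t\ra$ is a nonnegative supermartingale. It is therefore almost surely bounded along rational times. By right-continuity of $X$ and lower semicontinuity,
\begin{equation}\label{eq:expmom}
\sup_{t\ge0}\e^{-\gamma t}\la\e^{a|\cdot|},X_t\ra<\infty\qquad\pp_\mu\text{-a.s.}
\end{equation}
Thus $\cX^{\delta t}_t=O(\e^{(\gamma-a\delta)t})$. Take $a=\delta\vee\kappa$, for which $a^2/2-a\delta=-\Lambda_\delta$, and let $\gamma\downarrow a^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(iii)]
We use a barrier that blows up on a sphere, as in \cite{Iscoe}. The hypothesis forces $\delta>0$. For large $n$ put $T=n+1$ and $r=\delta n-2$. Let $g\ge0$ be bounded and continuous with $\{g>0\}=\{|x|>r+1\}$. By \cite[Chapter 5]{Li},
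\[
\pp_\mu\Big[\e^{-\int_0^t\la g,X_s\ra ds}\Big]=\e^{-\la u(t),\mu\ra},\qquad u(t)=\int_0^tP_s\big[g-\psi(\cdot,u(t-s))\big]ds,
\]
where $u\ge0$ is bounded and continuous on $[0,T]\times\R^d$. So $u(t-s,B_s)-\int_0^s\psi(B_y,u(t-y,B_y))dy$ is a martingale in $s\le t$ until $B$ leaves $D_{r+1}$.

Fix $x_0$ with $|x_0|=r$. On the unit ball around $x_0$ put $w(x)=1-|x-x_0|^2$ and $F=M\e^{c\delta n}w^{-2/\varrho}$. There,
\[
\tfrac12\Delta F\le Cw^{-2}F,\qquad\psi(\cdot,F)\ge(M^\varrho w^{-2}-b)F,
\]
with $C=C(d,\varrho)$. Choose $M$ with $M^\varrho=C+b$. Then $\frac12\Delta F\le\psi(\cdot,F)$. Start $B$ at $x_0$, and stop it at time $t\le T$ or on leaving a smaller concentric ball on whose boundary $F\ge\sup u$. Lemma \ref{lem:comp} gives $u(t,x_0)\le M\e^{c\delta n}$.

Let $\tau$ be the exit time from $D_r$. Since $\psi(x,z)\ge-\beta(x)z$, the process $e_\beta(s)u(T-s,B_s)$ is a submartingale up to $\tau\wedge T$. The process $\e^{-\gamma s}e_\beta(s)\Psi(B_s)$ is a supermartingale. Taking $a=\delta\vee\kappa$, we get for $x\in D_r$
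\[
u(T,x)\le M\e^{c\delta n}\,\Pi_x[e_\beta(\tau);\tau\le T]\le M\e^{c\delta n+\gamma T-ar}\Psi(x).
\]
If $\gamma$ is close to $a^2/2$, the right side is at most $C\e^{-\epsilon n}\Psi(x)$ for some $\epsilon>0$. This bound does not depend on $g$. Replacing $g$ by $jg$ and letting $j\to\infty$ yields
\[
\pp_\mu\Big(\int_0^T\la g,X_s\ra ds>0\Big)\le C\e^{-\epsilon n}\la\Psi,\mu\ra .
\]
If the integral vanishes, right-continuity gives $\cX^{\delta t}_t=0$ for all $t\in[n,n+1)$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\subsection{The lower bound}

We first need a version of the dichotomy between local extinction and local exponential growth of \cite{EK}.

\begin{lemma}\label{lem:local}
Assume {\rm(A1)}. Then $\pp_\mu(\cS)>0$ for $\mu\neq0$. For each $\epsilon\in(0,\lambda_1)$, almost surely on $\cS$, there is an integer $r$ such that $X_t(D_r)\ge\e^{(\lambda_1-\epsilon)t}$ for all large $t$.
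\end{lemma}

\begin{proof}
By the variational formula and dominated convergence, for every large $r$ there is $z>0$ such that the principal Dirichlet eigenvalue $\lambda$ of $\frac12\Delta+\beta-q(\cdot,z)$ in $D_r$ exceeds $\lambda_1-\epsilon$. Its eigenfunction $\varphi$, extended by $0$, is continuous, and positive in $D_r$ \cite[Chapter 3]{CZ}. Normalize it by $\|\varphi\|=z\e^{-b}$.

For $y,t\in[0,1]$ we have $V_t(y\varphi)\le z$, so \eqref{eq:FK} gives $V_t(y\varphi)\ge y\e^{\lambda t}\varphi$. By iteration, $\e^{-\lambda t}\varphi$ is a subsolution on $[0,\infty)$. Hence $Z=\lim\e^{-\lambda t}\la\varphi,X_t\ra$ exists in $[0,\infty]$, and $\pp_{\mu'}(Z=0)\le\e^{-\la\varphi,\mu'\ra}$ for every $\mu'\in\cM$. Since $\{Z>0\}\subset\cS$, the first claim follows.

By the Markov property, $\pp_\mu(Z=0\,|\,\mathcal F_t)\le\e^{-\la\varphi,X_t\ra}$. On $\{Z=0\}$ the left side tends to $1$ by L\'evy's zero-one law, so $X_t(D_{r-1})\to0$ there. Therefore, on $\cS$, we have $Z>0$ for all sufficiently large integers $r$.
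\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(ii)]
By part (i) only the lower bound is needed. For $\delta=0$ it follows from Lemma \ref{lem:local}, so let $\delta>0$. We let the mass grow near the origin until time $\eta n$, and then follow it along a tube that moves at speed $w$.

Put $\Theta=\lambda_1\eta-w^2(1-\eta)/2$. For $w=\delta\vee\kappa$ and $\eta=1-\delta/w$ we have $w(1-\eta)=\delta$ and $\Theta=-\Lambda_\delta$. By perturbing these values, we can choose $\eta\in(0,1)$ and $w>0$ such that $\Theta$ is arbitrarily close to $-\Lambda_\delta$, $w(1-\eta)>\delta$ and $\Theta+cw(1-\eta)>0$. Take $\epsilon>0$ with
\begin{equation}\label{eq:eps}
5\epsilon<\min\{\lambda_1\eta,\ \Theta+cw(1-\eta)\}.
\end{equation}
Fix an integer $r$, and let $\Omega_r$ be the event that $X_t(D_r)\ge\e^{(\lambda_1-\epsilon)t}$ for all large $t$. By Lemma \ref{lem:local} it suffices to show that $\liminf t^{-1}\log\cX^{\delta t}_t\ge\Theta-4\epsilon$ almost surely on $\Omega_r$.

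Let $\varphi(y)=((1-|y|^2/\ell^2)^+)^3$, a $C^2$ function. With $u=1-|y|^2/\ell^2\geq0$ we have $\Delta\varphi=6\ell^{-2}u(4-(4+d)u)\ge-C\ell^{-2}\varphi$. Fix $\ell>r$ so large that $\frac12\Delta\varphi\ge-\epsilon\varphi$. Choose $s_0$ such that
\[
q(y,\e^{c|y|})-\beta(y)\le\epsilon\quad\text{for }|y|\ge ws_0-\ell .
\]
Let $j$ be a $C^1$ function with $j(0)=0$ and $j'\ge2\epsilon$, such that $j'=2\epsilon+b+\|q(\cdot,1)\|$ on $[0,s_0]$ and $j'=2\epsilon$ on $[s_0+1,\infty)$. Fix $v$ with $|v|=w$. For $0\le s\le(1-\eta)n+1$ define
\[
U_n(\eta n+s,y)=\exp\big\{-(\lambda_1\eta-2\epsilon)n+v\cdot y-w^2s/2+j(s)\big\}\,\varphi(y-vs).
\]
Differentiation gives $(\partial_s+\frac12\Delta)U_n\ge(j'(s)-\epsilon)U_n$. On the support $|y-vs|\le\ell$ we have
\begin{equation}\label{eq:Ubound}
U_n\le C\exp\{-(\lambda_1\eta-2\epsilon)n+(w^2/2+2\epsilon)s\},\qquad\e^{c|y|}\ge\e^{cws-|c|\ell},
\end{equation}
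with $C$ independent of $n$. The difference of the two exponents is affine in $s$. By \eqref{eq:eps} it is at most $-\epsilon n+O(1)$ at both ends of the interval. So, for large $n$, we have $U_n\le\e^{c|y|}$ everywhere and $U_n\le1$ for $s\le s_0$. By the choice of $s_0$ and $j$,
\[
\psi(y,U_n)=(q(y,U_n)-\beta(y))U_n\le(j'(s)-\epsilon)U_n\le(\partial_s+\tfrac12\Delta)U_n .
\]
By Lemma \ref{lem:comp}, $U_n$ is a subsolution on $[\eta n,n+1]$.

On $\Omega_r$ we have $\la U_n(\eta n),X_{\eta n}\ra\ge C^{-1}\e^{\epsilon n}$ for large $n$. By \eqref{eq:doob} and the Borel--Cantelli lemma, almost surely on $\Omega_r$, we have $\la U_n(t),X_t\ra\ge1$ for all large $n$ and all $t\in[n,n+1]$. For such $t$, the function $U_n(t)$ is supported in $\{|y|\ge\delta t\}$, and \eqref{eq:Ubound} bounds it by $C\e^{(4\epsilon-\Theta)n}$. Hence $\cX^{\delta t}_t\ge C^{-1}\e^{(\Theta-4\epsilon)n}$.
\end{proof}

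\section{Proofs of Theorem \ref{thm2} and Theorem \ref{thm3}}\label{sec4}

In this section (A2) holds. Fix $k$ with $K\subset D_k$. If $\mu\in\cM_c$, we also require $\operatorname{supp}\mu\subset D_k$.

\subsection{The density away from the branching region}\label{sec:heat}

By Lemma \ref{lem:heat}, almost surely,
\begin{equation}\label{eq:heat}
\la F(t),X_t\ra=\la F(0),\mu\ra+\int_0^t\la(\partial_s+\tfrac12\Delta)F(s),X_s\ra ds
\end{equation}
for all $t$ and all $C^{1,2}$ functions $F$ that vanish on $D_k$ and are bounded together with their derivatives. If $\mu\in\cM_c$, exponential growth in space is allowed.

Fix a smooth function $0\le\chi\le1$ with $\chi=0$ on $D_k$ and $\chi=1$ off $D_{k+1}$. Put $k'=k+2$, $D=\overline{D_{k+1}}$ and
\[
g_{v,\epsilon}(y)=\e^{v\cdot y-\epsilon|y|^2/2}\big(\tfrac12\Delta\chi(y)+(v-\epsilon y)\cdot\nabla\chi(y)\big),\qquad g_v=g_{v,0}=\tfrac12(\Delta-|v|^2)(\chi E_v).
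\]
These functions are supported in $D$. Apply \eqref{eq:heat} to $F(s)=\chi P_{t-s}f$ with $f\in C_c^\infty(\{|x|>k'\})$. This shows that on $\{|x|>k'\}$ the measure $X_t$ has the continuous density
\begin{equation}\label{eq:density}
X_t(x)=\int p_t(x-y)\chi(y)\mu(dy)+\int_0^tp_r(x)\la g_{x/r,1/r},X_{t-r}\ra dr .
\end{equation}
The first term vanishes when $\mu\in\cM_c$. For $u\ge1$ we have $(1+u/r)p_r(u)\le2p_r(u-1)$. Hence, for $|x|>k'$,
\begin{equation}\label{eq:gbound}
p_r(x)\|g_{x/r,1/r}\|\le Cp_r(|x|-k'),\qquad\text{and so}\qquad\|g_{x/r,1/r}\|\le C\e^{k'|x|/r}.
\end{equation}
Under (A1), for $v=\kappa\theta$ we can write $g_v=(\lambda_1-\frac12\Delta)((1-\chi)E_v)$. Since $(\lambda_1-\frac12\Delta)h=\beta h$, integration by parts gives
\begin{equation}\label{eq:gh}
(g_{\kappa\theta},h)=A(\theta).
\end{equation}

\subsection{The norming of the local mass}

\begin{proof}[Proof of Proposition \ref{prop:SH}]
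\emph{Step 1: backward iterates.} Let $\mathcal C$ be the set of bounded $f\ge0$ with $\|f\|\le2\|h\|(f,h)$. It contains $h$. By Lemma \ref{lem:lin}, if $T$ is large and then $z_0$ is small, every $f\in\mathcal C$ with $(f,h)\le z_0$ satisfies $V_Tf=\e^{\lambda_1T}(f,h)(h+f')$ for some $f'$ with $\|f'\|\le\|h\|/2$ and $|(f',h)|\le1/4$. We may assume $\e^{\lambda_1T}\ge3$. For such $f$,
\[
V_Tf\in\mathcal C,\qquad2(f,h)\le(V_Tf,h)\le\e^{\lambda_1T}(f,h).
\]
Let $n_j$ be the first $n$ with $(V_{nT}(h/j),h)>z_0$. Then $n_j\to\infty$. For large $j$ and $n\le n_j$, the functions $f^j_n=V_{(n_j-n)T}(h/j)$ belong to $\mathcal C$ and satisfy $z_0\e^{-\lambda_1nT}\le(f^j_n,h)\le z_0\e^{\lambda_1T}2^{-n}$. By the Arzel\`a--Ascoli theorem, along a subsequence each $f^j_n$ converges boundedly and locally uniformly to some $f_n\in\mathcal C$. The limits satisfy the same bounds, $(f_n,h)$ decreases in $n$, and $f_n=V_Tf_{n+1}$.

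Put $\phi_t=V_{nT-t}f_n$ for $t\le nT$. This function is jointly continuous, strictly positive by \eqref{eq:FK}, and satisfies $\phi_t=V_s\phi_{t+s}$. For $(n-1)T\le t\le nT$ we have $\|\phi_t\|\le\e^{bT}\|f_n\|$ and $(f_n,h)\le(f_{n-1},h)\le\e^{\lambda_1T}(\phi_t,h)$. So $\|\phi_t\|\le C(\phi_t,h)\to0$. Define
\[
N(t)=1/(\phi_t,h),\qquad L(t)=\e^{-\lambda_1t}N(t).
\]
For fixed $s$, Lemma \ref{lem:lin} gives $\|N(t+s)\phi_t-P^\beta_s(N(t+s)\phi_{t+s})\|\to0$. Pairing with $h$ gives $L(t+s)/L(t)\to1$. It follows that $\limsup_t\|N(t)\phi_t-h\|\le C\zeta(s)$ for every $s$, so
\begin{equation}\label{eq:shape}
\|N(t)\phi_t-h\|\to0 .
\end{equation}

\emph{Step 2: the function $L$.} Pairing \eqref{eq:mild} for $f=\phi_t$ with $h$ gives $1/L(t)-1/L(0)=\int_0^t\e^{\lambda_1s}(q(\cdot,\phi_s)\phi_s,h)ds$. Thus $L$ is nonincreasing, and
\[
\log\frac{L(0)}{L(t)}=\int_0^t\big(q(\cdot,\phi_s)N(s)\phi_s,h\big)ds .
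\]
By \eqref{eq:shape} and \eqref{eq:slow}, for large $s$ we have on $K$ that $C^{-1}\le N(s)\phi_sh\le C$ and $\e^{-2\lambda_1s}\le\phi_s\le\e^{-\lambda_1s/2}$. Hence $L(\infty)>0$ if and only if $\int_K\int_0^\infty q(x,\e^{-s})\,ds\,dx<\infty$. The inner integral equals
\[
\alpha(x)+\int u\Big(\int_0^u\frac{\e^{-y}-1+y}{y^2}dy\Big)\pi(x,du),
\]
and the expression in parentheses is comparable to $\log(1+u)$. So $L(\infty)>0$ exactly when (A3) holds. In that case, once the convergence is proved, we may replace $L$ by $1$ and $W$ by $L(\infty)W=W^h_\infty$.

\emph{Step 3: the limit $W$.} For each $s\ge0$, the process $\e^{-\la\phi_{t+s},X_t\ra}$ is a martingale in $t$ with mean $\e^{-\la\phi_s,\mu\ra}$. So $\la\phi_{t+s},X_t\ra$ converges in $[0,\infty]$, and the limit is finite with probability at least $\e^{-\la\phi_s,\mu\ra}$. When it is finite, \eqref{eq:shape} gives $X_t(D)=O(N(t))$. Letting $s\to\infty$, we see that this bound holds almost surely. By \eqref{eq:heat},
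\begin{equation}\label{eq:chi}
\la\chi,X_t\ra=\la\chi,\mu\ra+\int_0^t\la\tfrac12\Delta\chi,X_s\ra ds .
\end{equation}
By \eqref{eq:slow} and dominated convergence, $\int_0^tN(s)ds\sim N(t)/\lambda_1$. Therefore
\begin{equation}\label{eq:Xi}
\Xi:=\sup_{t\ge0}\la1,X_t\ra/N(t)<\infty\qquad\text{a.s.}
\end{equation}
Put $W=\lim\la\phi_t,X_t\ra$. By \eqref{eq:shape} and \eqref{eq:Xi}, $W$ is finite and $\la h,X_t\ra/N(t)\to W$. In particular the event $\{W=0\}$ is invariant under time shifts. Hence $\pp_\mu(W=0\,|\,\mathcal F_t)\le\e^{-\la\phi_0,X_t\ra}$. As in Lemma \ref{lem:local}, L\'evy's zero-one law gives $\cS\subset\{W>0\}$ almost surely.

\emph{Step 4: other test functions.} Let $f\ge0$ be bounded and uniformly continuous. Fix $T>\sigma>0$ and $z>0$, and put $t_1=(n+1)\sigma$ and $t_0=t_1-T$. Apply \eqref{eq:doob} to $U(t)=V_{t_1-t}(zf)$. Almost surely, for all large $n$ and all $t\in[n\sigma,t_1]$,
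\[
\la P^\beta_{t_1-t}f,X_t\ra\ge z^{-1}\la V_T(zf),X_{t_0}\ra-n/z .
\]
Divide by $N(t)$, and use Lemma \ref{lem:lin}, \eqref{eq:Xi} and $\e^{\lambda_1T}N(t_0)\sim N(t_1)$. We obtain
\[
\liminf_{t\to\infty}\frac{\la f,X_t\ra}{N(t)}\ge(f,h)W-\Xi\Big(\sup_{s\le\sigma}\|P^\beta_sf-f\|+\e^{\lambda_1\sigma}\big(\zeta(T)+\omega_T(z\|f\|)\big)\|f\|\Big).
\]
Letting $z\to0$, then $T\to\infty$, then $\sigma\to0$ shows that the lower limit is at least $(f,h)W$. For $f\ge0$ with compact support, apply this to $f$ and to $jh-f$, where $j$ is so large that $jh\ge f$. This gives $\la f,X_t\ra/N(t)\to(f,h)W$. Using a countable family of such $f$, we get almost sure vague convergence, and hence also $\{W>0\}\subset\cS$. Finally, \eqref{eq:chi} gives $\la\chi,X_t\ra/N(t)\to\lambda_1^{-1}(\frac12\Delta\chi,h)W=(\chi,h)W$. So the convergence is weak.
\end{proof}

\subsection{Asymptotics of the density and of the mass}

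We now fix a sample path on which \eqref{eq:heat} holds and \eqref{eq:expmom} holds for all rational $a>\kappa$ and $\gamma>a^2/2$. Under (A1) we also require Proposition \ref{prop:SH} to hold on this path. The remaining arguments are deterministic, and limits are taken as in \eqref{eq:regime}.

\begin{proof}[Proof of Theorem \ref{thm2}]
By \eqref{eq:density},
\begin{equation}\label{eq:avg}
\frac{X_t(x)}{m_t(R)}=\int\frac{\la g_{x/r,1/r},X_{t-r}\ra}{N(t-r)}\,\nu(dr).
\end{equation}
By \eqref{eq:gbound} and \eqref{eq:Xi}, the integrand is bounded by $C\Xi\e^{k'R/r}$. If $R/r\to\kappa$ and $t-r\to\infty$, then $g_{x/r,1/r}\to g_{\kappa\theta}$ uniformly. In that case the integrand tends to $WA(\theta)$, by Proposition \ref{prop:SH} and \eqref{eq:gh}. Parts (i) and (ii) of Lemma \ref{lem:laplace} show that the other values of $r$ contribute $o(1)$. Hence
\begin{equation}\label{eq:lim}
X_t(x)/m_t(R)\to WA(\theta).
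\end{equation}
Together with Lemma \ref{lem:laplace}(iii) and \eqref{eq:h}, this proves the statement about the density.

For the mass, write
\begin{equation}\label{eq:polar}
\cX^R_t=R^{d-1}\int_{S^{d-1}}\int_0^\infty X_t((R+y)\theta)(1+y/R)^{d-1}dy\,d\theta .
\end{equation}
By Lemma \ref{lem:laplace}(i), $m_t(R+y)/m_t(R)=\int\e^{-yR/r-y^2/2r}\nu(dr)\to\e^{-\kappa y}$, locally uniformly in $y\ge0$. Since \eqref{eq:lim} holds along every sequence as in \eqref{eq:regime}, we get $X_t((R+y)\theta)/m_t(R)\to WA(\theta)\e^{-\kappa y}$, locally uniformly in $(y,\theta)$.

It remains to control large $y$. For $y\ge2k'$, \eqref{eq:gbound} gives
\[
X_t((R+y)\theta)\le C\Xi\,m_t(R+y-k')\le C\Xi\,m_t(R)\int\e^{-yR/2r}\nu(dr).
\]
So for $y_0\ge2k'$, the part of \eqref{eq:polar} with $y\ge y_0$ is at most $C\Xi R^{d-1}m_t(R)\int F_{y_0}(R/r)\nu(dr)$, where
\[
F_{y_0}(w)=\int_{y_0}^\infty(1+y)^{d-1}\e^{-yw/2}dy\le C(1+w^{-d}).
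\]
By Lemma \ref{lem:laplace}(i), $\int F_{y_0}(R/r)\nu(dr)\to F_{y_0}(\kappa)$, which tends to $0$ as $y_0\to\infty$. Therefore
\[
\frac{\cX^R_t}{R^{d-1}m_t(R)}\to\frac W\kappa\int A(\theta)d\theta .
\]
Lemma \ref{lem:laplace}(iii) and \eqref{eq:h} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
In each case there is $a>0$ such that $R\ge at$ eventually and
\begin{equation}\label{eq:integrable}
\int_0^\infty\e^{-a^2s/2}X_s(D)ds<\infty,\qquad\e^{-a^2t/2}X_t(D)\to0 .
\end{equation}
In case (a), take $a\in(\kappa,\delta)$ and use \eqref{eq:expmom}. In case (b), take any $a\in(0,\delta)$. In case (c), take $a=\kappa$ and use \eqref{eq:Xi}.

Let $|v|=\delta$. Applying \eqref{eq:heat} to $F(s)=\e^{-\delta^2s/2}\chi E_v$ and using \eqref{eq:integrable}, we see that $Y(v)$ exists and
\begin{equation}\label{eq:Y}
Y(v)=\int_0^\infty\e^{-\delta^2s/2}\la g_v,X_s\ra ds .
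\end{equation}
Next let $\rho\ge at$ and $0\le s<t$, with $t$ large. Then $(\rho-k')^2/t^2\ge\max\{a^2-2ak'/t,\,a^2/2\}$, so
\begin{align*}
\frac{p_{t-s}(\rho-k')}{p_t(\rho-k')}&=\Big(\frac t{t-s}\Big)^{d/2}\exp\Big\{-\frac{(\rho-k')^2}{2t^2}\Big(s+\frac{s^2}{t-s}\Big)\Big\}\\
&\le\e^{ak'-a^2s/2}\Big(\frac t{t-s}\Big)^{d/2}\exp\Big\{-\frac{a^2s^2}{4(t-s)}\Big\}\le C\e^{-a^2s/2}.
\end{align*}
For the last step, consider $s\le t/2$ and $s>t/2$ separately. Moreover $p_t(R+y-k')\le p_t(R)\e^{-(y-k')R/t}\le Cp_t(R)\e^{-ay}$ for $y\ge0$. By \eqref{eq:gbound}, for $x'=(R+y)\theta$,
\[
\frac{p_{t-s}(x')}{p_t(R)}\big|\la g_{x'/(t-s),1/(t-s)},X_s\ra\big|\le C\e^{-ay}\e^{-a^2s/2}X_s(D).
\]
For fixed $s$ and $y$, the left side without the absolute value converges to $\e^{-\delta y-\delta^2s/2}\la g_{\delta\theta},X_s\ra$. The same holds if the direction of $x'$ only converges to $\theta$. Dominated convergence in \eqref{eq:density} and \eqref{eq:polar}, together with \eqref{eq:Y}, now gives both limits.

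To prove positivity, put $f(u)=\sinh^3(\delta(u-k)^+/3)$. This function is $C^2$, and
\[
f''=\delta^2f+\tfrac23\delta^2f^{1/3}\ge\delta^2f,\qquad f(u)\le\e^{\delta u}.
\]
Let $f_\theta(y)=f(\theta\cdot y)$, which vanishes on $D_k$. By \eqref{eq:heat}, $\e^{-\delta^2t/2}\la f_\theta,X_t\ra$ is nondecreasing in $t$, and its limit is at most $Y(\delta\theta)$. So $Y(\delta\theta)>0$ as soon as some $X_t$ charges the half-space $\{\theta\cdot y>k\}$. Under (A1), on $\cS$, this happens for every $\theta$ by Proposition \ref{prop:SH}. If $\bigcup_t\operatorname{supp}X_t$ is unbounded, it happens for a nonempty open set of directions $\theta$. If this union is bounded, then $\cX^R_t=0$ for large $R$.
\end{proof}

\begin{remark}
The two theorems leave out one window: $\delta=\kappa$ and $R<\kappa t$, when $L$ is integrable. There both contributions appear. Indeed, suppose that $\delta=\kappa$ and $\int_0^\infty L<\infty$. Then $p_{t-s}(R)/p_t(R)\to\e^{-\lambda_1s}$ locally uniformly in $s$, so $p_t(R)=O(m_t(R))$. Split \eqref{eq:avg} at $t-r=S$. Use this limit for $t-r\le S$ and Lemma \ref{lem:laplace}(i) for $t-r>S$, and then let $S\to\infty$. By \eqref{eq:Y}, the result is
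\[
X_t(x)=WA(\theta)\,m_t(R)+\Big(Y(\kappa\theta)-WA(\theta)\int_0^\infty L\Big)p_t(R)+o(m_t(R)).
\]
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor}]
With $L\equiv1$, $\bar L(t,R)$ is the probability that a one-dimensional Brownian motion with drift $\kappa$ reaches $R$ by time $t$. Thus, with $z=(R-\kappa t)/\sqrt t$,
\[
\bar L(t,R)=\Phi(-z)+\e^{2\kappa R}\,\Phi\big(-(R+\kappa t)/\sqrt t\big).
\]
The second term is at most $C\e^{-z^2/2}/\sqrt t$, and the first is at least $C^{-1}\e^{-z^2/2}/(1+z^+)$. Since $z^+=o(\sqrt t)$ when $\delta\le\kappa$, part (i) follows. Part (ii) follows from (i), \eqref{eq:h} and Theorem \ref{thm3}. For (iii), the proof of \eqref{eq:lim} applies to the second term of \eqref{eq:density} for every $\mu\in\cM$. The first term is $O(t^{-1/2})$. Now take $R=y+\kappa t/2$.
\end{proof}

\appendix
\section{Appendix}

\begin{lemma}\label{lem:comp}
Let $\tau$ be a bounded stopping time of $B$, and let $\xi,\xi'$ be nonnegative, bounded, continuous, adapted processes on $[0,\tau]$. Suppose that $\xi_t-\int_0^t\psi(B_s,\xi_s)ds$ is a submartingale and $\xi'_t-\int_0^t\psi(B_s,\xi'_s)ds$ is a supermartingale. If $\xi_\tau\le\xi'_\tau$, then $\xi_0\le\xi'_0$. In particular, a compactly supported $C^{1,2}$ function $U\ge0$ on $[t_0,t_1]\times\R^d$ with $(\partial_t+\frac12\Delta)U\ge\psi(\cdot,U)$ is a subsolution.
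\end{lemma}

\begin{proof}
The function $\psi(x,\cdot)$ is Lipschitz on bounded intervals, uniformly in $x$. So $\psi(B_s,\xi_s)-\psi(B_s,\xi'_s)=a_s(\xi_s-\xi'_s)$ for a bounded progressive process $a$. By integration by parts, $(\xi_t-\xi'_t)\exp(-\int_0^ta_s\,ds)$ is a bounded submartingale, and the first claim follows. For the second, take $\tau=t-s$, $\xi_r=U(s+r,B_r)$ and $\xi'_r=(V_{t-s-r}U(t))(B_r)$. The hypotheses hold by It\^o's formula and \eqref{eq:V}.
\end{proof}

\begin{lemma}\label{lem:heat}
Assume {\rm(A2)} with $K\subset D_k$, and let $\mu\in\cM$. Almost surely, \eqref{eq:heat} holds for all $t\ge0$ and all $F\in C^{1,2}([0,t]\times\R^d)$ that vanish on $[0,t]\times D_k$ and are bounded together with their derivatives. If $\mu\in\cM_c$, it suffices that $F$ and its derivatives be $O(\e^{a|x|})$ for some $a$.
\end{lemma}

\begin{proof}
Let $0\le f\in C_c^\infty(\R^d\setminus K)$. For $s\le1$ we have $V_sf\le\e^{bs}P_sf\le Cs$ on $K$, so $\|\psi(\cdot,V_sf)\|\le Cs$. By \eqref{eq:V}, $\|V_sf-f-\frac s2\Delta f\|\le Cs^2$. Put $s=t/n$ and
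\[
M_n=\sum_{j=0}^{n-1}\big(\la f,X_{(j+1)s}\ra-\la V_sf,X_{js}\ra\big).
\]
The Markov property gives $\pp_\mu[\e^{-M_n}]=1$. Since the paths are c\`adl\`ag,
\[
M_n\to M:=\la f,X_t\ra-\la f,\mu\ra-\int_0^t\la\tfrac12\Delta f,X_r\ra dr\qquad\text{a.s.}
\]
By Fatou's lemma, $\pp_\mu[\e^{-M}]\le1$. Since $\beta f=0$, the first moment formula gives $\pp_\mu[M]=0$. But $\e^{-M}-1+M>0$ unless $M=0$. Hence $M=0$ almost surely.

By linearity, separability and right-continuity, outside one null set this identity holds for all $t$ and all $f\in C^2_c(\R^d\setminus K)$. Approximation by sums of products gives \eqref{eq:heat} for compactly supported $F$. The general case follows by a smooth cutoff and dominated convergence. Here we use $\sup_{s\le t}\la1,X_s\ra<\infty$, and \eqref{eq:expmom} when $\mu\in\cM_c$.
\end{proof}

\end{document}
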